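\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[One-sided $C^{1,\alpha}$ estimates for $k$-Hessian equations]{One-sided $C^{1,\alpha}$ estimates and gradient continuity for $k$-Hessian equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first-order regularity for the equation $\sigma_k(D^2u)=\mu$ with $2\le k<n$. Solutions may have corners even when $\mu=0$, and Lipschitz bounds in terms of a Wolff potential were found only recently. We show that one half of the $C^{1,\alpha}$ theory nevertheless holds: solutions of the homogeneous equation are semiconvex with a H\"older modulus, and general solutions satisfy a corresponding pointwise potential estimate. When the potential vanishes locally uniformly at small scales, the solution has a unique convex tangent cone at every point, and its gradient is continuous off a countably $(n-1)$-rectifiable set. We assume no convexity, no lower bound on $\mu$, and no boundary condition.
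\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the $k$-Hessian equation with measure data
\begin{equation}\label{eq:u}
\sigma_k(D^2u)=\mu
\end{equation}
in a domain $\Omega\subset\R^n$, where $2\le k\le n-1$. For a symmetric matrix $X$, $\sigma_j(X)$ is the $j$-th elementary symmetric function of its eigenvalues, and
$$\Gamma_k:=\{X:\ \sigma_1(X)>0,\dots,\sigma_k(X)>0\}.$$
An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$, $u\not\equiv-\infty$, is \emph{$k$-convex}, written $u\in\Phi^k(\Omega)$, if every $C^2$ function touching it from above has Hessian in $\overline\Gamma_k$ at the contact point. Trudinger and Wang \cite{TW} attached to such a function a nonnegative Radon measure $\mu_k[u]$, which equals $\sigma_k(D^2u)\,dx$ for smooth $u$ and is weakly continuous under $L^1_{\rm loc}$ convergence. A solution of \eqref{eq:u} is a function $u\in\Phi^k(\Omega)$ with $\mu_k[u]=\mu$.

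For uniformly elliptic equations and for the $p$-Laplacian, the gradient is H\"older continuous when the datum is sufficiently integrable. It remains continuous under borderline conditions on the datum; see, for instance, \cite{Ca,KM1,KM2}. Both statements fail for \eqref{eq:u}, because every convex function of $k-1$ variables is a solution with $\mu=0$. For the Monge--Amp\`ere equation, $k=n$, convexity provides a substitute: solutions have supporting planes, tangent cones and rectifiable singular sets. For $k<n$ solutions need not be convex. The problem we address is whether there is any first-order theory beyond Lipschitz continuity in this range. To our knowledge, even the existence of directional derivatives at every point was unknown for $\mu=0$.

\subsection{Pointwise gradient estimates}
Interior Lipschitz bounds for regular right-hand sides are due to Trudinger \cite{T2} and to Chou and Wang \cite{CW}. For measures, Trudinger and Wang \cite{TW} proved integral gradient bounds, and Labutin \cite{La} estimated $u$ itself by a Wolff potential. Put
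$$\vartheta(x,r):=\Big(\frac{\mu(B_r(x))}{r^{n-k}}\Big)^{1/k},\qquad \W(x,R):=\int_0^R\vartheta(x,r)\,\frac{dr}r.$$
Very recently He \cite{He} and Liu, Ma and Zang \cite{LMZ} bounded the gradient in terms of $\W$, which gives a Hessian counterpart of the estimate of Duzaar and Mingione \cite{DM}. In particular, solutions are locally Lipschitz if $\mu\in L^{n/k,1/k}_{\rm loc}$ \cite{LMZ}. These two works are the closest to ours.

The finer results that we know of require a density that is bounded away from zero. Lyu \cite{Ly1} obtained interior $W^{2,1}$ regularity under two-sided bounds on the density. Under the same bounds, Chen, Wang and Wu proved a $C^{1,\beta}$ estimate for convex solutions with zero boundary values; see the account in \cite{Ly2}. Hu \cite{Hu} estimated the singular set of convex solutions with constant density. For $k\ge3$, singular solutions exist even for smooth positive data \cite{Ur}.

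Our first theorem says that solutions of the homogeneous equation are of class $C^{1,\alpha}$ from below. Throughout, $x_t:=(1-t)y+tx$.

\begin{theorem}[One-sided $C^{1,\alpha}$ estimate]\label{thm:hom}
There are $\alpha\in(0,1)$ and $c\ge1$, depending only on $n$, with the following property. If $v\in\Phi^k(B_r)$ and $\mu_k[v]=0$, then
$$v(x_t)\le(1-t)v(y)+tv(x)+c\,t(1-t)\Big(\frac{|x-y|}{r}\Big)^{1+\alpha}\osc_{B_r}v$$
for all $x,y\in B_{r/2}$ and $t\in(0,1)$.
\end{theorem}

The letter $\alpha$ is reserved for this exponent. It comes from a compactness argument, and we do not determine its best value.

\begin{corollary}[Liouville theorem]\label{cor:liou}
Let $v\in\Phi^k(\R^n)$ satisfy $\mu_k[v]=0$ and $v(x)=o(|x|^{1+\alpha})$ as $|x|\to\infty$. Then, after a rotation, $v$ is the sum of a linear function and a convex function of $x_1,\dots,x_{k-1}$.
\end{corollary}

For a general measure, we write $h_K(x):=\sup_{p\in K}p\cdot x$ for the support function of a set $K$, and
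$$\phi_q(Du,B):=\inf_{p\in\R^n}\Big(\fint_B|Du-p|^q\,dx\Big)^{1/q}$$
for the $L^q$-mean oscillation of the gradient.

\begin{theorem}[Pointwise estimate via Wolff potential]\label{thm:pt}
Let $u$ solve \eqref{eq:u}, and let $q\in(0,1]$ and $\beta\in(0,\alpha)$. Suppose that $B_R(y)\subset\subset\Omega$ and $\W(y,R)<\infty$. Then $u(y)$ is finite, and there is a nonempty compact convex set $K(y)$ of dimension at most $k-1$ such that
\begin{equation}\label{eq:cone}
\frac{u(y+r\,\cdot)-u(y)}{r}\to h_{K(y)}\quad\text{in }L^1_{\rm loc}(\R^n)\text{ as }r\to0.
\end{equation}
Furthermore, for every $p\in K(y)$ and every $x$ with $0<\rho:=|x-y|\le R/16$,
\begin{equation}\label{eq:pt}
u(x)\ge u(y)+p\cdot(x-y)-c\rho\,\big[\W(x,\rho)+E(\rho)\big],
\end{equation}
where $c=c(n,q,\beta)$ and
$$E(\rho):=\Big(\frac\rho R\Big)^\beta\phi_q(Du,B_R(y))+\int_0^R\min\Big\{1,\Big(\frac\rho r\Big)^\beta\Big\}\vartheta(y,r)\,\frac{dr}r.$$
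\end{theorem}

The theorem applies at almost every $y$, with $K(y)=\{Du(y)\}$. At the scale $\rho\sim R$, estimate \eqref{eq:pt} amounts to a gradient bound of the kind found in \cite{He,LMZ}, which we do not claim as new. What is new is the decay of the error as $\rho\to0$. The description of the tangent cones is complete, since $h_K$ solves the homogeneous equation whenever $K$ is compact, convex, and of dimension at most $k-1$.

\subsection{Gradient continuity results}
For the $p$-Laplacian, locally uniform decay of the relevant potential makes the gradient continuous \cite{KM1}. For \eqref{eq:u}, the same hypothesis leaves only the discontinuities that convex functions have.

\begin{theorem}[Gradient continuity via Wolff potential]\label{thm:cty}
Let $u$ solve \eqref{eq:u}, and suppose that
\begin{equation}\label{eq:van}
\W(\cdot,r)\to0\quad\text{locally uniformly in }\Omega\text{ as }r\to0.
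\end{equation}
Then \eqref{eq:cone} holds locally uniformly in $\R^n$ for every $y\in\Omega$, and the following statements are true.
\begin{enumerate}
\item[(i)] For each $\Omega'\subset\subset\Omega$ there are $\rho_0>0$ and a modulus of continuity $\omega$ such that
\begin{equation}\label{eq:semi}
u(x)\ge u(y)+p\cdot(x-y)-|x-y|\,\omega(|x-y|)
\end{equation}
whenever $y\in\Omega'$, $p\in K(y)$ and $|x-y|\le\rho_0$.
\item[(ii)] For $1\le j\le k-1$, the set $\Sigma_j:=\{y:\dim K(y)\ge j\}$ is covered by countably many Lipschitz graphs of dimension $n-j$.
\item[(iii)] The function $u$ is differentiable exactly on $\Omega\setminus\Sigma_1$, and $Du$ is continuous on this set.
\end{enumerate}
\end{theorem}

The next statement is the Hessian version of the nonlinear Stein theorem of \cite{KM2}. Note that $f\in L^{n/k,1/k}$ if and only if $|f|^{1/k}\in L^{n,1}$.

\begin{corollary}[Gradient continuity via Lorentz data]\label{cor:lor}
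The conclusions of Theorem \ref{thm:cty} hold if $\mu\in L^{n/k,1/k}_{\rm loc}(\Omega)$. The second index is optimal: there is a Lipschitz solution, with $\mu\in L^{n/k,\tau}$ for all $\tau>1/k$, for which the limit in \eqref{eq:cone} fails to exist at some point.
\end{corollary}

Power decay of the measure gives H\"older estimates.

\begin{theorem}[H\"older estimates via density]\label{thm:hold}
Let $u$ solve \eqref{eq:u}. Suppose that $\mu(B_r(x))\le Mr^{n-k+k\beta}$ for all $B_r(x)\subset\Omega$, where $M\ge0$ and $\beta\in(0,\alpha)$. Then for each $\Omega'\subset\subset\Omega$ there is a constant $C$ such that
\begin{enumerate}
\item[(i)] inequality \eqref{eq:semi} holds with $\omega(\rho)=C\rho^\beta$;
\item[(ii)] for $x_0\in\Omega'$ and small $r$, the set $\bigcup_{y\in B_r(x_0)}K(y)$ lies within distance $Cr^{\beta/(1+\beta)}$ of an affine $(k-1)$-plane.
\end{enumerate}
\end{theorem}

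Part (ii) says that on each small ball, in suitable coordinates, $n-k+1$ components of the gradient satisfy a H\"older oscillation bound. The theorem applies locally to $\mu\in L^s$ with $s>n/k$, for any $\beta<\alpha$ with $\beta\le1-n/(ks)$.

The proofs also cover equations of the form
\begin{equation}\label{eq:aug}
\sigma_k\big(D^2u+A(x,u,Du)\big)=f(x,u,Du),\qquad D^2u+A(x,u,Du)\in\overline\Gamma_k,
\end{equation}
where the symmetric matrix $A$ and the function $f\ge0$ are continuous.

\begin{corollary}[Equations with lower-order terms]\label{cor:aug}
A locally Lipschitz viscosity solution of \eqref{eq:aug} satisfies the conclusions of Theorems \ref{thm:cty} and \ref{thm:hold} for every $\beta<\alpha$, with $\dim K(y)\le k-1$ at every point.
\end{corollary}

An example is the $\sigma_k$-Loewner--Nirenberg problem in a Euclidean domain, for which $A=\frac12|Du|^2I-Du\otimes Du$. Its solutions are locally Lipschitz \cite{GLN} and need not be differentiable \cite{LN}. By the corollary, their nondifferentiability set is countably $(n-1)$-rectifiable. For $k=2$, every tangent cone has the form $p\cdot x+|\zeta\cdot x|$.

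We now outline the method. It is a Campanato-type iteration, with an $L^q$ excess modeled on the one in the work of Dong and Zhu \cite{DZ} on singular parabolic $p$-Laplace equations, which builds on \cite{DK}. Their idea is to measure the excess in the $L^q$ quasi-norm in which a sharp comparison estimate is available, and to recover its decay for homogeneous solutions from an $L^q$--$L^\infty$ bound. In our setting $\phi_q(Du,\cdot)$ itself does not decay, as $u=|x_1|$ shows. We apply the idea to a different quantity $\psi_q$, the $L^q$ size of a $k$-convex correction that restores the convexity inequality. Unlike in \cite{DZ}, the choice $q=1$ is allowed here. An integral gauge is still called for, since solutions may be unbounded when $k\le n/2$.

The main work is the decay estimate for homogeneous solutions. A solution that is close to a convex function may have an arbitrarily large gradient, so the usual blow-up sequences are not compact. We therefore take limits of their $1$-jet graphs and localize the maximum principle in the gradient variable. This is possible because the linearized operator is comparable to $m^2(m^2I+(D^2v)^2)^{-1}$, where $m$ is the $k$-th largest eigenvalue of $D^2v$.

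Several ingredients of this step are borrowed. That a negative second derivative yields ellipticity in its direction is the mechanism of \cite{T2,CW}. We use Hopf's barrier together with Bony's invariance argument \cite{Bo}. Touching the gradient image by subsolutions is in the spirit of \cite{DS}, and identifying a blow-down from extremal gradients is in the spirit of \cite{CCM}.

Section \ref{sec2} contains background material and the definition of $\psi_q$. Theorem \ref{thm:hom} and Corollary \ref{cor:liou} are proved in Section \ref{sec3}, and Theorem \ref{thm:pt} in Section \ref{sec4}. The remaining results follow in Section \ref{sec5}.

\section{Notation and basic inequalities}\label{sec2}
\subsection{Notation and known results}
For a ball $B=B_r(x)$ we write $\delta B:=B_{\delta r}(x)$, $\vartheta(B):=\vartheta(x,r)$ and $\|g\|_{q,B}:=(\fint_B|g|^q)^{1/q}$. Projections are always orthogonal. Constants $c$ depend only on $n$, and on $q$ and $\beta$ where these appear. We shall often use that
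\begin{equation}\label{eq:mono}
\vartheta(x',r')\le(r/r')^n\,\vartheta(x,r)\quad\text{if }B_{r'}(x')\subset B_r(x).
\end{equation}

A lower semicontinuous function $U$ with values in $(-\infty,\infty]$ is a \emph{supersolution} if $D^2\varphi(y)\notin\Gamma_k$ whenever $\varphi\in C^2$ and $U-\varphi$ has a finite local minimum at $y$. A continuous $k$-convex supersolution is called \emph{$k$-harmonic}. This property is preserved by locally uniform limits. Every $v\in\Phi^k$ with $\mu_k[v]=0$ is $k$-harmonic. This is known, and it is also the case $\mu=0$ of Lemma \ref{lem:comp}, whose proof does not use Section \ref{sec3}.

Set $F:=\sigma_k/\sigma_{k-1}$. We rely on the following facts.

\begin{enumerate}
\item[(F1)] (See \cite{CNS,T1,Wa}.) The set $\Gamma_k$ is an open convex cone whose closure contains the nonnegative matrices. The functions $\sigma_k^{1/k}$ and $F$ are concave on $\Gamma_k$, and hence do not decrease when an element of $\overline\Gamma_k$ is added. If $X\in\Gamma_k$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, then $\lambda_k+\dots+\lambda_n>0$, and $D\sigma_j(X)\ge0$ for $j\le k$.

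\item[(F2)] (See \cite[Section 2 and Theorem 4.1]{TW}.) The $k$-convex functions form a convex cone of subharmonic functions, invariant under similarities and closed in $L^1_{\rm loc}$. The mollifications $u_h$ are $k$-convex and decrease to $u$ as $h\downarrow0$. If $u\in\Phi^k(2B)$ and $B$ has radius $r$, then $\|Du\|_{2,B}\le cr^{-1}\|u\|_{1,2B}$.

\item[(F3)] (See \cite{CNS,T1}.) On a ball, the Dirichlet problems for $\sigma_k(D^2v)=f$ and for $F(D^2v)=f$, with smooth boundary values and smooth $f>0$, have solutions $v\in C^\infty(\overline B)$ with $D^2v\in\Gamma_k$.

\item[(F4)] (See \cite[Corollary 3.4 and Theorem 3.5]{TW}.) If $g\in\Phi^k(B)\cap C(\overline B)$, there is a $k$-harmonic $v\in C(\overline B)$ with $v=g$ on $\partial B$. Every $k$-harmonic function in a ball $B$ of radius $r$ satisfies
\begin{equation}\label{eq:lip}
\|v\|_{L^\infty(\frac23B)}+r\|Dv\|_{L^\infty(\frac23B)}\le c\|v\|_{q,B}.
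\end{equation}
\end{enumerate}

Estimate \eqref{eq:lip} is stated in \cite{TW} for $q=1$. It extends to $q\in(0,1)$ by the usual absorption argument \cite[Remark 6.12]{Gi}. The same argument, applied to the last inequality in (F2) combined with the Poincar\'e inequality, gives
\begin{equation}\label{eq:rev}
\|Du\|_{1,B}\le c\|Du\|_{q,2B}\quad\text{for }u\in\Phi^k(2B).
\end{equation}
We also use the comparison principle: if $g,v\in C(\overline B)$, $g$ is $k$-convex, $v$ is $k$-harmonic and $g\le v$ on $\partial B$, then $g\le v$ in $B$. It follows by testing $v$ with $g_h+\eps|x|^2$.

\subsection{The \texorpdfstring{$L^q$}{Lq}-convexity excess}
Let $B$ be a ball of radius $r$. For a continuous function $v$, its convexity defect is
$$\kappa(v,B):=\frac1r\sup\big\{v(x_t)-(1-t)v(y)-tv(x):\ x,y\in B,\ t\in(0,1)\big\}.$$
For $u\in\Phi^k(B)$, we call $w\in\Phi^k(B)$ a \emph{corrector} if $w\le0$ and
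\begin{equation}\label{eq:corr}
u(x_t)+(1-t)w(y)+tw(x)\le(1-t)u(y)+tu(x)
\end{equation}
for all $x,y\in B$ and $t\in(0,1)$. The \emph{$L^q$-convexity excess} is
$$\psi_q(u,B):=\frac1r\inf\big\{\|w\|_{q,B}:\ w\text{ is a corrector for }u\text{ in }B\big\}.$$
Neither quantity changes when an affine function is added. Restricting correctors gives
\begin{equation}\label{eq:restr}
\psi_q(u,\delta B)\le\delta^{-1-n/q}\psi_q(u,B)\quad\text{for }\delta\in(0,1].
\end{equation}
We also have
\begin{equation}\label{eq:init}
\psi_q(u,B)\le c\,\phi_q(Du,4B)\quad\text{for }u\in\Phi^k(4B).
\end{equation}
To see this, take any $p\in\R^n$ and let $\bar u:=u-p\cdot x-b$, with $b$ chosen so that $\bar u$ has mean zero on $2B$. Then $w:=\bar u-\sup_B\bar u$ is a corrector. The mean value inequality, the Poincar\'e inequality and \eqref{eq:rev} give
$$\|w\|_{q,B}\le\|w\|_{1,B}\le c\|\bar u\|_{1,2B}\le cr\|Du-p\|_{q,4B}.$$

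\section{Gradient estimates for homogeneous equations}\label{sec3}
This section establishes the following stronger form of Theorem \ref{thm:hom}. For the iteration in Section \ref{sec4}, it is essential that only $\kappa$ appears in the error term.

\begin{theorem}\label{thm:dec}
There are $\alpha\in(0,1)$ and $c\geq1$, depending only on $n$, such that every $k$-harmonic function $v$ in a ball $B$ of radius $r$ satisfies
\begin{equation}\label{eq:dec0}
v(x_t)\le(1-t)v(y)+tv(x)+c\,t(1-t)\,r^{-\alpha}|x-y|^{1+\alpha}\kappa(v,B)
\end{equation}
for $x,y\in\frac12B$ and $t\in(0,1)$. In particular,
\begin{equation}\label{eq:dec}
\kappa(v,\delta B)\le c\,\delta^\alpha\kappa(v,B)\quad\text{for }\delta\in(0,1/2].
\end{equation}
\end{theorem}

We approximate $v$ by smooth solutions of
\begin{equation}\label{eq:eps}
F(D^2v)=\eps,\qquad D^2v\in\Gamma_k,\qquad 0<\eps\le1.
\end{equation}
To describe the linearized operator we need a quantitative Newton inequality.

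\begin{lemma}\label{lem:newton}
Let $1\le j\le d$ and $\nu\in\R^d$, and let $P$ be the largest absolute value of a product of $j$ entries of $\nu$ with distinct indices. Then,  with $\sigma_{d+1}:=0$ and $c=c(d)$,
$$c^{-1}P^2\le\sigma_j(\nu)^2-\sigma_{j-1}(\nu)\sigma_{j+1}(\nu)\le cP^2.$$
\end{lemma}
\begin{proof}
Arrange that $|\nu_1|\ge\dots\ge|\nu_d|$. If $\nu_j=0$, all three expressions vanish. Otherwise we normalize $|\nu_j|=1$ and consider
$$Q(t):=\prod_{i\le j}(t+\nu_i^{-1})\prod_{i>j}(1+\nu_it)=\sum_lb_lt^l,\qquad b_l=\frac{\sigma_l(\nu)}{\nu_1\cdots\nu_j}.$$
The parameters $\nu_i^{-1}$ for $i<j$ and $\nu_i$ for $i>j$ lie in $[-1,1]$, and $\nu_j=\pm1$. By compactness, it suffices to prove $b_j^2>b_{j-1}b_{j+1}$ for all parameters in this closed range.

For such parameters $Q$ is real-rooted, has degree at least $j$, and vanishes at $0$ to order at most $j-1$. Hence $G:=Q^{(j-1)}$ is nonconstant and real-rooted. If $G(0)\ne0$, then $(G'/G)'(0)<0$. This reads $b_j^2>\frac{j+1}jb_{j-1}b_{j+1}$ and implies the claim. Suppose that $G(0)=0$, that is, $b_{j-1}=0$. A multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial. So $b_j=0$ would force $Q$ to vanish at $0$ to order at least $j+1$. Thus $b_j\neq0$, and the claim holds again.
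\end{proof}

\begin{lemma}\label{lem:lin}
Let $v\in C^3$ solve \eqref{eq:eps}, let $H:=D^2v$, and let $m>0$ be the $k$-th largest eigenvalue of $H$. There are $c_1=c_1(n)$ and a positive definite matrix field $a$ such that, with $\cL:=a^{ij}D_{ij}$:
\begin{enumerate}
\item[(a)] $\cL(Dv)=0$ and $0\le\cL v\le c_1$;
\item[(b)] $|a|\le c_1$, $|aH|\le c_1m$, and $\tr(HaH)\le c_1m^2$;
\item[(c)] $\tr(\pi HaH)\ge m^2/c_1$ for every projection $\pi$ of rank $n-k+1$;
\item[(d)] if $\xi=-H\zeta$, then $\xi\cdot\zeta\le nm|\zeta|^2$ and $\xi\cdot\zeta\le c_1|\zeta|\langle a\xi,\xi\rangle^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $H$. By (F1), $m>0$ and $|\lambda_i|\le nm$ for $i\ge k$. Define
$$a:=\Big(\frac{\sigma_{k-1}(H)}{\lambda_1\cdots\lambda_{k-1}}\Big)^2DF(H).$$
The scalar factor is bounded, so (a) follows from differentiating \eqref{eq:eps} and from Euler's identity.

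Write $\sigma_{j;i}$ for $\sigma_j$ of the eigenvalues other than $\lambda_i$. In an eigenbasis of $H$, the matrix $a$ is diagonal with entries
$$a_i=\frac{\sigma_{k-1;i}^2-\sigma_{k-2;i}\,\sigma_{k;i}}{(\lambda_1\cdots\lambda_{k-1})^2}.$$
By Lemma \ref{lem:newton}, $a_i$ is comparable to $m^2/\lambda_i^2$ for $i\le k$, and to $1$ for $i\ge k$. This gives (b). It also gives (c), because the range of $\pi$ contains a unit vector in the span of the first $k$ eigenvectors. Finally, (d) follows from
$$\xi\cdot\zeta=-\sum_i\lambda_i\zeta_i^2\le\sum_{\lambda_i<0}\xi_i\zeta_i,$$
since $\lambda_i<0$ implies $i>k$.
\end{proof}

We record two consequences. For $\Theta=\Theta(x,z,p)\in C^2(\R^{2n+1})$, put $\Theta[v]:=\Theta(\cdot,v,Dv)$ and $\nabla\Theta:=\Theta_x+\Theta_zp$. By (a) and (b),
\begin{equation}\label{eq:chain}
D(\Theta[v])=\nabla\Theta+H\Theta_p,\qquad|\cL\Theta[v]|\le C(1+m^2).
\end{equation}
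Here $C$ depends only on $\Theta$, $n$, and a bound for the jet $(x,v(x),Dv(x))$. The term $m^2$ can be omitted if $\Theta$ is independent of $p$. Next, for a projection $\pi$ of rank $n-k+1$,
\begin{equation}\label{eq:sub}
\cL|\pi Dv|^2\ge2m^2/c_1,\qquad\cL\big(c_1^2|\pi Dv|^2-|Dv|^2\big)\ge0.
\end{equation}

The following lemma limits the size of a corner of a supersolution.

\begin{lemma}\label{lem:disc}
Let $U$ be a supersolution near $\overline B_r(0)$ with $U(0)<\infty$. Let $K\subset\R^n$ be nonempty and convex, and let $b\ge0$. If $U\ge U(0)+h_K-b$ on $\overline B_r(0)$, then $K$ lies within distance $cb/r$ of an affine $(k-1)$-plane.
\end{lemma}
\begin{proof}
By scaling and by taking limits of planes, we may assume that $r=1$, $b>0$, and $K$ is compact. Projections $\pi$ of rank $k$ belong to the open cone $\Gamma_k$. So there is $c_2=c_2(n)$ with $c_2\pi-I\in\Gamma_k$.

Suppose that $K$ contains a $k$-dimensional disc of radius $2c_2b$ centered at $p$, and let $\pi$ be the projection onto its direction. Then $h_K(x)\ge p\cdot x+2c_2b|\pi x|$. The function
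$$\varphi(x):=p\cdot x+2b(c_2|\pi x|^2-|x|^2)$$
satisfies $U-\varphi\ge U(0)+b$ on $\partial B_1$. Hence $U-\varphi$ has an interior minimum, which is impossible since $D^2\varphi\in\Gamma_k$. Thus $K$ contains no such disc, and John's ellipsoid theorem gives the conclusion.
\end{proof}

For a differentiable function $v$, let $\ell_y(x):=v(y)+Dv(y)\cdot(x-y)$ and
$$N(v,B):=\sup_{x,y\in B,\ x\ne y}\frac{(\ell_y(x)-v(x))_+}{|x-y|}.$$
The next proposition is the heart of the paper. It assumes no bound on $v$ or $Dv$.

\begin{proposition}\label{prop:core}
There is $R_0=R_0(n)\ge2$ such that, if $v\in C^3(B_{R_0}(0))$ solves \eqref{eq:eps} with $\eps\le1/R_0$ and $N(v,B_{R_0}(0))\le1$, then
$$v\ge\ell_0-\tfrac14\quad\text{in }\overline B_1(0).$$
\end{proposition}
\begin{proof}
Call a sequence of solutions $v_i$ of \eqref{eq:eps} \emph{normalized} if $\eps_i\to0$, $v_i(0)=0$, $Dv_i(0)=0$, and $N(v_i,B_{R_i}(0))\le1$ for some $R_i\to\infty$. If the proposition is false, there is a normalized sequence with $R_i=i$ and $\eps_i\le1/i$, together with points $x_i\to\bar x\in\overline B_1$, such that
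\begin{equation}\label{eq:bad}
v_i(x_i)\le-\tfrac14.
\end{equation}

\emph{Step 1: Limits of a normalized sequence.}
We pass to a subsequence with two properties; see \cite[Chapters 4 and 7]{RW}. First, the jet graphs $\{(x,v_i(x),Dv_i(x))\}$ converge in the sense of Kuratowski to a closed set $\cG\subset\R^{2n+1}$, which contains the origin. Second, $v_i$ epi-converges to a lower semicontinuous function $U$. This means that $\liminf v_i(y_i)\ge U(y)$ whenever $y_i\to y$, and that $v_i(y_i)\to U(y)$ for some sequence $y_i\to y$. We have $U(x)\ge-|x|$, and the value $+\infty$ is allowed. The following hold for any normalized sequence.

\begin{enumerate}
\item[(P1)] If $(y,z,p)\in\cG$, then $z=U(y)$, and $U(x)\ge z+p\cdot(x-y)-|x-y|$ for all $x$.
\item[(P2)] $U$ is a supersolution. If $\varphi\in C^2$ and $U-\varphi$ has a finite local minimum at $y$, then $(y,U(y),D\varphi(y))\in\cG$.
\item[(P3)] If $\cG\subset\R^{n+1}\times K$, then $U(x+\zeta)\le U(x)+h_K(\zeta)$ for all $x,\zeta$.
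\item[(P4)] Let $\cN$ be a closed ball centered at $J\in\cG$. Let $\Theta$ be continuous with $\Theta<\Theta(J)$ on $\cG\cap\partial\cN$. Then, for large $i$, $\Theta[v_i]$ has a local maximum at a point whose jet lies in $\cN$.
\end{enumerate}

The inequality in (P1) is the limit of the bound $N\le1$. Taking $x=y$ gives $U(y)\ge z$, and the reverse inequality holds by epi-convergence.

For (P2), make the minimum strict by subtracting $|x-y|^4$ from $\varphi$. Then $v_i-\varphi$ has local minimum points $y_i\to y$ with $v_i(y_i)\to U(y)$. At these points $Dv_i=D\varphi$ and $D^2v_i\ge D^2\varphi$. Since $\eps_i\to0$, (F1) excludes $D^2\varphi(y)\in\Gamma_k$.

For (P3), consider $U_\tau(x):=\min_y\{U(y)+|x-y|^2/(2\tau)\}$. This function is locally Lipschitz. Where it is differentiable, its gradient is $(x-y)/\tau$ for a minimizer $y$, and this vector lies in $K$ by (P2). Thus $U_\tau$ satisfies the asserted inequality, and $U_\tau\uparrow U$ as $\tau\downarrow0$.

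For (P4), maximize $\Theta$ over the part of the $i$-th jet graph in $\cN$. Any cluster point $J'$ of the maximizers lies in $\cG$ and satisfies $\Theta(J')\ge\Theta(J)$. Hence it is interior to $\cN$.

\emph{Step 2: Passage to a larger scale.}
Let $\cK$ be the closure of $\{p:(x,z,p)\in\cG\}$, let $K$ be its closed convex hull, and let $h:=h_K$. These sets contain $0$ and may be unbounded. The aim of Steps 2--4 is to show that $\dim K\le k-1$.

The bound $N\le1$ gives $|v_i(x)|\le|x|(1+|Dv_i(x)|)$. By compactness, there are therefore strictly increasing indices $i_l\ge l^2$ such that, for $i\ge i_l$,
$$\dist(Dv_i(x),\cK)\le1/l\quad\text{whenever }|x|\le l^2\text{ and }|Dv_i(x)|\le l.$$
For $i_l\le i<i_{l+1}$ define $\tilde v_i(x):=v_i(lx)/l$. This sequence is again normalized. Let $\tilde\cG$ and $\tilde U$ be its limits along a subsequence. By construction,
\begin{equation}\label{eq:incl}
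\{(0,0)\}\times\cK\subset\tilde\cG\subset\R^{n+1}\times\cK.
\end{equation}
So (P1) and (P3) give
\begin{equation}\label{eq:sand}
h(x)-|x|\le\tilde U(x)\le h(x).
\end{equation}
By Lemma \ref{lem:disc} with $b=r=1$, there is a projection $\pi$ of rank $n-k+1$ that is bounded on $K$. Hence
$$\Psi_0(p):=2c_1^2|\pi p|^2-|p|^2$$
satisfies $\Psi_0(p)\le C-|p|^2$ on $\cK$.

\emph{Step 3: Propagation of extremal gradients.}
Let $e\in\R^n$ and $s>0$, and let $p_s$ maximize $e\cdot p+s\Psi_0(p)$ over $\cK$. Put $\zeta_s:=e+sD\Psi_0(p_s)$. We claim that
\begin{equation}\label{eq:ray}
\tilde U(t\zeta_s)=t\,p_s\cdot\zeta_s\quad\text{for all }t\ge0.
\end{equation}
The function
$$\Psi(p):=e\cdot p+s\Psi_0(p)-s|p-p_s|^2$$
has $p_s$ as its only maximizer on $\cK$, and $D\Psi(p_s)=\zeta_s$. By \eqref{eq:sub} and Lemma \ref{lem:lin}(a), $\cL\Psi[\tilde v_i]\ge0$. The slice $S:=\{(x,z):(x,z,p_s)\in\tilde\cG\}$ is closed, and it contains the origin by \eqref{eq:incl}.

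Suppose that a smooth function $\varphi(x,z)$ attains its maximum over $S$ at $(x_0,z_0)$, and put $J:=(x_0,z_0,p_s)$. We show that
\begin{equation}\label{eq:bony}
\zeta_s\cdot\nabla\varphi(J)\le0.
\end{equation}
After subtracting a quartic term, we may assume that the maximum is strict. If \eqref{eq:bony} fails, there are $\eta>0$ and a closed ball $\cN$ centered at $J$ on which
$$D\Psi\cdot\nabla\varphi\ge\eta|D\Psi|>0.$$
For $b>0$ consider $\Theta:=\exp(b\varphi)+M\Psi$. On the compact set $\tilde\cG\cap\partial\cN$ we have $\Psi\le\Psi(p_s)$, and $\varphi<\varphi(x_0,z_0)$ wherever equality holds. So (P4) applies once $M=M(b)>0$ is large.

At the resulting local maximum of $\Theta[\tilde v_i]$, the vector $\nabla\varphi$ is a positive multiple of $-HD\Psi$. Lemma \ref{lem:lin}(d) then gives $\langle a\nabla\varphi,\nabla\varphi\rangle\ge\eta^2/c_1^2$. Consequently,
$$0\ge\cL\Theta[\tilde v_i]\ge\exp(b\varphi)\big(b^2\eta^2/c_1^2-Cb\big),$$
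where $C$ is independent of $b$, $M$ and $i$ by \eqref{eq:chain}. This is false for large $b$, and \eqref{eq:bony} follows.

Now let $Z:=(\zeta_s,p_s\cdot\zeta_s)\in\R^{n+1}$ and $d(t):=\dist(tZ,S)^2$. Let $Y\in S$ be a point nearest to $tZ$. Applying \eqref{eq:bony} to $\varphi=-|\cdot-tZ|^2$ gives $Z\cdot(tZ-Y)\le0$. Thus the upper right Dini derivative of $d$ is nonpositive. Since $d(0)=0$, we get $tZ\in S$ for $t\ge0$, and (P1) yields \eqref{eq:ray}.

\emph{Step 4: Identification of the large-scale limit.}
Let $e$ belong to the relative interior of the convex cone $\mathcal D:=\{h<\infty\}$, and let $p_s,\zeta_s$ be as in Step 3. For each fixed $p\in\cK$,
$$e\cdot p_s-s|p_s|^2\ge e\cdot p-s|p|^2-Cs.$$
As $s\to0$, it follows that $e\cdot p_s\to h(e)$ and $s|p_s|^2\to0$. Therefore $\zeta_s\to e$ and $p_s\cdot\zeta_s\to h(e)$. Moreover, $\zeta_s\in\mathcal D$ by \eqref{eq:ray} and \eqref{eq:sand}. The restriction of $h$ to the span of $\mathcal D$ is continuous at $e$. Hence (P3) and \eqref{eq:ray} give
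$$\tilde U(e)\ge\tilde U(2\zeta_s)-h(2\zeta_s-e)\to h(e).$$
So $\tilde U=h$ on the relative interior of $\mathcal D$.

For any $x\in\mathcal D$ and $t>0$, (P3) now gives $\tilde U(x)\ge h(x+te)-th(e)$. Letting $t\to0$ and using the lower semicontinuity of $h$, we obtain $\tilde U(x)\ge h(x)$. Together with \eqref{eq:sand}, this shows that $\tilde U=h$ on $\R^n$. Lemma \ref{lem:disc} with $b=0$ gives $\dim K\le k-1$.

\emph{Step 5: Return to the unit scale.}
By Step 4 we may now choose the projection $\pi$, of rank $n-k+1$, so that $\pi p=0$ on $\cG$. We claim that if a smooth function $\Theta$ attains its maximum over $\cG$ at $J$, then
\begin{equation}\label{eq:monot}
\nabla\Theta(J)\cdot\Theta_p(J)\le0.
\end{equation}
Again we may assume that the maximum is strict. For fixed $M>0$, the function $\Theta+M|\pi p|^2$ agrees with $\Theta$ on $\cG$. By (P4), applied to shrinking balls, $\Theta[v_i]+M|\pi Dv_i|^2$ has local maximum points whose jets tend to $J$. At these points \eqref{eq:chain} and \eqref{eq:sub} give
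$$2Mm^2/c_1\le C(1+m^2),\qquad\nabla\Theta=-H(\Theta_p+2M\pi Dv_i),$$
with $C$ independent of $M$ and $i$. For large $M$ we get $m^2\le c_1C/M$, and Lemma \ref{lem:lin}(d) gives
$$\nabla\Theta\cdot(\Theta_p+2M\pi Dv_i)\le n(c_1C/M)^{1/2}\,|\Theta_p+2M\pi Dv_i|^2.$$
We let $i\to\infty$, so that $\pi Dv_i\to0$ at these points, and then let $M\to\infty$. This proves \eqref{eq:monot}.

We apply it with $s=10^{-3}$ to
$$\Theta(x,z,p):=z+p\cdot(\bar x-x)-\tfrac18|x-\bar x|^2-s|p|^2.$$
By \eqref{eq:bad}, $U(\bar x)\le-1/4$. Hence (P1) gives
$$\Theta\le-\tfrac14+|x-\bar x|-\tfrac18|x-\bar x|^2-s|p|^2\quad\text{on }\cG,$$
whereas $\Theta(0,0,0)\ge-1/8$. So $\cG\cap\{\Theta\ge-1/8\}$ is nonempty and compact. At a maximum point $(x,z,p)$ we have $|x-\bar x|\ge1/8$ and $s|p|^2\le2$, and the latter implies $2s|p|<1/8$. Then
$$\nabla\Theta\cdot\Theta_p=\tfrac14(\bar x-x)\cdot(\bar x-x-2sp)>0,$$
which contradicts \eqref{eq:monot}.
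\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dec} and \ref{thm:hom}]
In the first two steps, $v\in C^3(\overline B_1)$ solves \eqref{eq:eps}, and $\kappa:=\kappa(v,B_1)$. Suppose that $B_r(y)\subset B_1$ and $0<\rho:=|x-y|\le r/R_0$. Put $\lambda:=N(v,B_r(y))+r\eps$. Proposition \ref{prop:core}, applied to $v(y+\rho\,\cdot)/(\rho\lambda)$, gives
\begin{equation}\label{eq:gain}
\ell_y(x)-v(x)\le\tfrac14\big(N(v,B_r(y))+r\eps\big)|x-y|.
\end{equation}

\emph{Step 1: Bounding $N$ by $\kappa$.}
Let
$$M:=\sup_{x,y\in B_1,\ x\ne y}(1-|y|)\frac{(\ell_y(x)-v(x))_+}{|x-y|}<\infty.$$
Fix $y$, and put $d:=1-|y|$ and $\rho:=d/(2R_0)$. Then $N(v,B_{d/2}(y))\le2M/d$. If $|x-y|>\rho$, the definition of $\kappa$ with $t=\rho/|x-y|$ gives
$$\frac{\ell_y(x)-v(x)}{|x-y|}\le\frac{\ell_y(x_t)-v(x_t)}{\rho}+\frac\kappa\rho.$$
We use \eqref{eq:gain} with $r=d/2$, at $x_t$ in this case and at $x$ otherwise. The result is $M\le M/2+\eps+2R_0\kappa$. Thus $N(v,B_{5/6})\le c(\kappa+\eps)$.

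\emph{Step 2: Iteration.}
Let $\theta:=1/(4R_0)$ and $B_r(y)\subset B_1$. Applying \eqref{eq:gain} in the balls $B_{r/2}(y')$ with $y'\in B_{\theta r}(y)$, we find
$$N(v,B_{\theta r}(y))+\theta r\eps\le\tfrac12\big(N(v,B_r(y))+r\eps\big).$$
Define $\alpha$ by $\theta^\alpha=1/2$. Iterating from $r=1/6$ and using Step 1, we obtain
$$\ell_y(x)-v(x)\le c(\kappa+\eps)|x-y|^{1+\alpha}\quad\text{for }x,y\in B_{2/3}.$$
Use this for the tangent plane at $x_t$, evaluated at $y$ and at $x$, and average with weights $1-t$ and $t$. This gives
\begin{equation}\label{eq:smooth}
v(x_t)\le(1-t)v(y)+tv(x)+c\,t(1-t)(\kappa+\eps)|x-y|^{1+\alpha}.
\end{equation}

\emph{Step 3: Approximation.}
Let $v$ be $k$-harmonic in $B$. By scaling, we may take $B=B_{4/3}(0)$. By (F3), there is a solution $v_\eps$ of \eqref{eq:eps} in $\overline B_1$ with $|v_\eps-v|\le\eps$ on $\partial B_1$. The comparison principle gives $v_\eps\le v+\eps$.

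The function $v+n\eps|x|^2-v_\eps$ has no interior maximum. Indeed, at such a point $D^2v_\eps-2n\eps I\in\overline\Gamma_k$, and so $\eps\ge F(2n\eps I)>\eps$. Hence $v_\eps\ge v-(n+1)\eps$, and $v_\eps\to v$ uniformly in $B_1$. Passing to the limit in \eqref{eq:smooth} proves \eqref{eq:dec0}. Theorem \ref{thm:hom} follows because $\kappa(v,B_r)\le r^{-1}\osc_{B_r}v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liou}]
Letting $r\to\infty$ in Theorem \ref{thm:hom} shows that $v$ is convex. If $K$ is the convex hull of finitely many subgradients of $v$, then $v\ge v(0)+h_K-b$ in $\R^n$ for some $b\ge0$. Lemma \ref{lem:disc} with $r\to\infty$ gives $\dim K\le k-1$. So all subgradients lie in one affine $(k-1)$-plane, which is the assertion.
\end{proof}

\section{Pointwise gradient estimates}\label{sec4}
From now on $u$ solves \eqref{eq:u}, and $q\in(0,1]$.

\subsection{Comparison results}
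The measure enters our argument only through the next lemma. The integration by parts in its proof is the real version of one due to B{\l}ocki \cite{Bl}.

\begin{lemma}\label{lem:comp}
Let $B$ be a ball of radius $r$ with $2B\subset\Omega$. There are a $k$-harmonic function $v_B$ in $B$ and a nonpositive function $w_B\in\Phi^k(B)$ such that
\begin{equation}\label{eq:comp}
v_B+w_B\le u\le v_B\quad\text{in }B,\qquad\|w_B\|_{1,B}\le cr\vartheta(2B).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $B=B_1(0)$. For small $h$, let $v$ be the $k$-harmonic function in $B$ with boundary values $u_h$. Let $w\le0$ be the smooth $k$-convex solution of
$$\sigma_k(D^2w)=\sigma_k(D^2u_h)+h\quad\text{in }B,\qquad w=0\quad\text{on }\partial B.$$
By comparison, $u_h\le v$. At an interior maximum of $v+w-u_h$ we would have $D^2u_h-D^2w\in\overline\Gamma_k$. This would give $\sigma_k(D^2u_h)\ge\sigma_k(D^2w)$, which is false. So $v+w\le u_h$.

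For $0\le j<k$, the matrix $T:=D\sigma_{j+1}(D^2w)$ is nonnegative and divergence free. It satisfies $\tr T=(n-j)\sigma_j$ and $T^{il}D_{il}w=(j+1)\sigma_{j+1}$, where $\sigma_j=\sigma_j(D^2w)$. With $\eta:=(1-|x|^2)/2$, two integrations by parts give
\begin{align*}
(n-j)\int_B(-w)^{k-j}\sigma_j&=-\int_B\eta\,T^{il}D_{il}\big((-w)^{k-j}\big)\\
&\le(k-j)(j+1)\int_B(-w)^{k-j-1}\sigma_{j+1}.
\end{align*}
Therefore $\int_B|w|^k\le c\int_B(\sigma_k(D^2u_h)+h)$. By weak continuity, the upper limit of the right-hand side as $h\to0$ is at most $c\mu(\overline B)$.

In particular, $w$ and $v$ stay bounded in $L^1(B)$ as $h\to0$. Along a subsequence, the subharmonic functions $w$ converge in $L^1_{\rm loc}$ to some $w_B\in\Phi^k(B)$. By \eqref{eq:lip}, we may assume that the functions $v$ converge locally uniformly to some $v_B$. The inequalities $v_B+w_B\le u\le v_B$ hold almost everywhere. They then hold everywhere, since all three functions are subharmonic.
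\end{proof}

Our $L^q$--$L^\infty$ bound is a local maximum principle that removes a corrector.

\begin{lemma}\label{lem:lmp}
Let $v$ be $k$-harmonic in $B$, and let $g,w\in\Phi^k(B)$ with $w\le0$. If $g+w\le v$ in $B$, then $g\le v+c\|w\|_{q,B}$ in $\frac12B$.
\end{lemma}
\begin{proof}
On $\frac34\overline B$ we have $g_h+w_h\le v_h\le v+o(1)$ as $h\to0$. Let $\tilde w$ be $k$-harmonic in $\frac34B$ with boundary values $w_h$. Then $w\le w_h\le\tilde w\le0$, and the comparison principle gives $g_h+\tilde w\le v+o(1)$. By \eqref{eq:lip}, $|\tilde w|\le c\|w\|_{q,B}$ in $\frac12B$. Since $g\le g_h$, it remains to let $h\to0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $2B\subset\Omega$ and $\delta\in(0,1/4]$. Then
\begin{align}
\kappa(v_B,\tfrac12B)&\le c\,\psi_q(u,B)+c\,\vartheta(2B),\label{eq:utov}\\
\psi_q(u,\delta B)&\le c\,\delta^\alpha\psi_q(u,B)+c\,\delta^{-1-n/q}\vartheta(2B).\label{eq:step}
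\end{align}
\end{lemma}
\begin{proof}
Let $r$ be the radius of $B$, and write $v=v_B$. Let $w$ be a corrector for $u$ in $B$, and put $b:=\|w\|_{q,B}+\|w_B\|_{q,B}$. By \eqref{eq:corr} and \eqref{eq:comp},
$$v(x_t)+w_B(x_t)+(1-t)w(y)+tw(x)\le(1-t)v(y)+tv(x).$$
By symmetry, it suffices to consider $t\le1/2$. Fix $x\in B$ with $w(x)>-\infty$, divide by $1-t$, and regard each term as a function of $y$. The function $y\mapsto w(y)+w_B(x_t)/(1-t)$ is nonpositive and $k$-convex, and its $\|\cdot\|_{q,B}$ quasi-norm is at most $cb$. So Lemma \ref{lem:lmp} gives
$$v(x_t)+tw(x)\le(1-t)v(y)+tv(x)+cb\quad\text{for }y\in\tfrac12B,\ x\in B.$$
Next fix $y\in\frac12B$, divide by $t$, and apply the lemma in the variable $x$. We obtain
$$v(x_t)\le(1-t)v(y)+tv(x)+cb\quad\text{for }x,y\in\tfrac12B.$$
Taking the infimum over $w$ proves \eqref{eq:utov}.

By \eqref{eq:comp}, the function $w_B-\delta r\kappa(v,\delta B)$ is a corrector for $u$ in $\delta B$. Hence
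$$\psi_q(u,\delta B)\le c\,\kappa(v,\delta B)+c\,\delta^{-1-n/q}\vartheta(2B).$$
Now \eqref{eq:step} follows from \eqref{eq:dec}, applied in $\frac12B$, and \eqref{eq:utov}.
\end{proof}

The second part of the next lemma is a form of Labutin's upper estimate \cite{La}.

\begin{lemma}\label{lem:nest}
Let $B$ be a ball of radius $r$ with $2B\subset\Omega$.
\begin{enumerate}
\item[(a)] If $B'\subset B$ has radius at least $r/16$, then $|v_B-v_{B'}|\le cr\vartheta(2B)$ in $\frac12B'$.
\item[(b)] If $x\in\frac12B$ and $\W(x,r/4)<\infty$, then
$$v_B(x)\le u(x)+cr\big[\vartheta(2B)+\W(x,r/4)\big].$$
\end{enumerate}
\end{lemma}
\begin{proof}
In $B'$ we have $v_B+w_B\le v_{B'}$ and $v_{B'}+w_{B'}\le v_B$. So (a) follows from Lemma \ref{lem:lmp} with $q=1$ and \eqref{eq:mono}.

For (b), let $r_j:=2^{-j-4}r$ and $v_j:=v_{B_{r_j}(x)}$. By (a) and \eqref{eq:mono},
$$|v_B(x)-v_j(x)|\le cr\vartheta(2B)+c\sum_{l\ge0}r_l\,\vartheta(x,2r_l)\le cr\big[\vartheta(2B)+\W(x,r/4)\big].$$
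The mean value inequality and \eqref{eq:comp} give
$$v_j(x)\le\fint_{B_{r_j}(x)}u+cr_j\vartheta(x,2r_j).$$
The right-hand side tends to $u(x)$ because $u$ is subharmonic.
\end{proof}

\subsection{Proof of the pointwise estimate}
\begin{proof}[Proof of Theorem \ref{thm:pt}]
We take $y=0$, center all balls there, and write $\vartheta(r):=\vartheta(0,r)$ and $v_r:=v_{B_r}$.

\emph{Step 1: Decay of the excess.}
Define
$$\Lambda(r):=\Big(\frac rR\Big)^\beta\phi_q(Du,B_R)+\int_r^R\Big(\frac rs\Big)^\beta\vartheta(s)\,\frac{ds}s.$$
Choose $\delta=\delta(n,q,\beta)\le1/4$ so that $c\delta^\alpha\le\delta^\beta$ in \eqref{eq:step}. With $r_j:=\delta^jR/4$, we get
$$\psi_q(u,B_{r_{j+1}})\le\delta^\beta\psi_q(u,B_{r_j})+c\int_{2r_j}^{4r_j}\vartheta(s)\,\frac{ds}s.$$
We iterate this, starting from \eqref{eq:init}, and treat intermediate radii by \eqref{eq:restr}. The outcome is $\psi_q(u,B_r)\le c\Lambda(r)$ for $r\le R/4$. By \eqref{eq:mono} and \eqref{eq:utov},
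\begin{equation}\label{eq:Lam}
\vartheta(2r)+\kappa(v_r,B_{r/2})\le c\Lambda(r)\quad\text{for }r\le R/4.
\end{equation}
Since $r^{-\beta}\Lambda(r)$ is nonincreasing, Fubini's theorem gives
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\Lambda(2^{-j}r)\le c\int_0^r\Lambda(s)\,\frac{ds}s=\frac c\beta E(r).
\end{equation}
By dominated convergence, $E(r)\to0$ as $r\to0$.

\emph{Step 2: Almost monotonicity of the rescalings.}
For $r\le R/4$, consider the $k$-harmonic functions
$$V_r(\xi):=\frac{v_r(r\xi)-v_r(0)}r,\qquad\xi\in B_1.$$
Let $t\in[1/2,1]$ and $\xi\in B_{1/2}$. Lemma \ref{lem:nest}(a) and \eqref{eq:Lam} give
\begin{equation}\label{eq:homog}
|V_{tr}(\xi)-t^{-1}V_r(t\xi)|\le c\Lambda(r),\qquad V_r(t\xi)\le tV_r(\xi)+c\Lambda(r).
\end{equation}
Thus $V_{tr}\le V_r+c\Lambda(r)$ in $B_{1/2}$. Summing with the help of \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:almost}
V_s\le V_r+cE(r)\quad\text{in }B_{1/2},\qquad0<s\le r\le R/4.
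\end{equation}

\emph{Step 3: The tangent cone.}
By \eqref{eq:almost}, the functions $V_s$ are uniformly bounded above in $B_{1/2}$. They are also uniformly bounded below there, because $V_s(\xi)+V_s(-\xi)\ge-c\Lambda(s)$. Since $E(r)\to0$, \eqref{eq:almost} implies that
$$\limsup_{s\to0}V_s\le\liminf_{r\to0}V_r.$$
So $V_s$ converges pointwise in $B_{1/2}$ to a function $V$. By \eqref{eq:lip} the convergence is locally uniform, and $V$ is $k$-harmonic. It is convex by \eqref{eq:Lam}, and positively homogeneous of degree one by \eqref{eq:homog}. Hence $V=h_{K(0)}$ in $B_{1/2}$ for a nonempty compact convex set $K(0)$. Lemma \ref{lem:disc} shows that $\dim K(0)\le k-1$.

By Lemma \ref{lem:nest}(b), $u(0)$ is finite and $0\le v_r(0)-u(0)=o(r)$. Together with \eqref{eq:comp}, this shows that
$$\frac{u(r\,\cdot)-u(0)}r-V_r\to0\quad\text{in }L^1(B_1).$$
This proves \eqref{eq:cone} in $B_{1/2}$, and by scaling in every ball.

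\emph{Step 4: Conclusion.}
Let $p\in K(0)$ and $r:=4\rho$. We let $s\to0$ in \eqref{eq:almost} at the point $\xi=x/r$ and get
$$p\cdot x\le v_r(x)-v_r(0)+crE(r).$$
Here $v_r(0)\ge u(0)$ and $E(r)\le4E(\rho)$. By Lemma \ref{lem:nest}(b) and \eqref{eq:Lam},
$$v_r(x)\le u(x)+c\rho\,[E(\rho)+\W(x,\rho)].$$
Combining these inequalities gives \eqref{eq:pt}.
\end{proof}

\section{Gradient continuity results}\label{sec5}
In this section we use Theorem \ref{thm:pt} with $q=1$. Given $\Omega'\subset\subset\Omega$, we fix a small $R<\dist(\Omega',\partial\Omega)/2$. Then $\phi_1(Du,B_R(y))$ is bounded for $y\in\Omega'$.

\begin{proof}[Proof of Theorem \ref{thm:cty}]
Take $\beta=\alpha/2$. By \eqref{eq:van}, we may choose $R$ so that $\W(\cdot,R)$ is bounded on $\Omega'$. The integral in $E(\rho)$ is at most
$$\W(y,\sqrt{\rho R})+(\rho/R)^{\beta/2}\,\W(y,R).$$
So (i) follows from \eqref{eq:pt} and \eqref{eq:van}.

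By \eqref{eq:semi} and upper semicontinuity, $u$ is locally bounded. Taking $x=y+\rho_0p/|p|$ in \eqref{eq:semi} shows that the sets $K(y)$ are locally uniformly bounded. A further use of \eqref{eq:semi} shows that $u$ is locally Lipschitz. Therefore the convergence in \eqref{eq:cone} is locally uniform, and $u$ is differentiable at $y$ if and only if $K(y)$ is a point.

If $y_i\to y$, $p_i\in K(y_i)$ and $p_i\to p$, then \eqref{eq:semi} holds for the pair $(y,p)$. By \eqref{eq:cone}, $p\cdot\xi\le h_{K(y)}(\xi)$ for all $\xi$, that is, $p\in K(y)$. This proves (iii).

For (ii) we argue as for convex functions; compare \cite{AAC}. If $y\in\Sigma_j\cap\Omega'$, then $K(y)$ contains a $j$-dimensional disc of some rational radius $\tau>0$. We approximate its center and its direction by a vector $p$ and a rank $j$ projection $\pi$ taken from fixed countable dense sets. Then \eqref{eq:semi} gives a rational $\rho>0$ such that
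$$u(x)\ge u(y)+p\cdot(x-y)+\tau|\pi(x-y)|-\frac\tau2|x-y|\quad\text{for }|x-y|<\rho.$$
Suppose that two points $y,y'$ with $|y-y'|<\rho$ have the same data $(\tau,p,\pi,\rho)$. Adding their inequalities gives $|\pi(y-y')|\le|y-y'|/2$. So the set of points with given data lies locally in a Lipschitz graph over $\ker\pi$. Only countably many data occur, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lor}]
We may assume that $\mu=f\,dx$ with $f\in L^{n/k,1/k}(\Omega)$. Let $f^{**}(t):=t^{-1}\int_0^tf^*$, where $f^*$ is the decreasing rearrangement. Then $\mu(B)\le|B|f^{**}(|B|)$, and so
$$\W(x,r)\le c\int_0^{|B_r|}\big(t^{k/n}f^{**}(t)\big)^{1/k}\,\frac{dt}t.$$
Since $n/k>1$, the Lorentz quasi-norms defined by $f^*$ and by $f^{**}$ are equivalent. Hence the integral converges, and \eqref{eq:van} holds.

For the example, let $L:=\log(1/|x|)$ and
$$u(x):=M|x|/L+x_1\sin(\log L),\qquad x\in B_{1/3}(0),$$
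with $u(0):=0$. The Hessian of $|x|/L$ is at least $(|x|L)^{-1}\pi_x$, where $\pi_x$ is the projection onto $x^\perp$. The Hessians of $|x|/L$ and of $x_1\sin(\log L)$ are both $O((|x|L)^{-1})$. Since $k\le n-1$, we have $\pi_x\in\Gamma_k$. So $D^2u\in\Gamma_k$ away from the origin when $M$ is large.

The function $u$ is Lipschitz and belongs to $W^{2,n}$. By mollification, it is $k$-convex and $\mu_k[u]=\sigma_k(D^2u)\,dx$. This density is at most $C(|x|L)^{-k}$, which lies in $L^{n/k,\tau}$ for every $\tau>1/k$. However, each function $sx_1$ with $s\in[-1,1]$ is a subsequential limit of $u(rx)/r$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hold}]
We have $\vartheta(x,r)\le Cr^\beta$. So (i) follows from Theorem \ref{thm:pt}, used with an exponent in $(\beta,\alpha)$.

For (ii), let $K$ be the convex hull of the set in question, and put $s:=r^{1/(1+\beta)}\ge r$. We apply (i) in a slightly larger subdomain, where $u$ is Lipschitz and the sets $K(y)$ are bounded. This gives
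$$u(x)\ge u(x_0)+h_K(x-x_0)-Cr\quad\text{for }|x-x_0|\le s.$$
Let $v:=v_{B_{2s}(x_0)}$. Then $v\ge u$, and $v(x_0)\le u(x_0)+Cs^{1+\beta}$ by Lemma \ref{lem:nest}(b). Since $s^{1+\beta}=r$, the displayed inequality also holds for $v$, with a larger $C$. By Lemma \ref{lem:disc}, $K$ lies within distance $Cr/s=Cr^{\beta/(1+\beta)}$ of an affine $(k-1)$-plane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aug}]
We work in a subdomain on which $u$ is bounded and Lipschitz. The gradients of test functions at contact points are then bounded. So there is $M$ such that $-MI\le A\le MI$ and $f<M^k$ at all such jets. Since $u$ is a subsolution, $\hat u:=u+M|x|^2$ is $k$-convex.

Given $B=B_r(x_0)$, let $v_B$ be the $k$-harmonic function with boundary values $\hat u$. Then $\hat u\le v_B$. We claim that $v_B\le\hat u+2Mr^2$. Otherwise $v_B-\hat u+2M|x-x_0|^2$ exceeds its boundary value somewhere. It then has an interior local maximum even after $v_B$ is replaced by a mollification $(v_B)_h$ with small $h$. At that point, $u$ is touched from below by a function $\varphi$ with $D^2\varphi=D^2(v_B)_h+2MI$. By (F1),
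$$D^2\varphi+A\in\Gamma_k,\qquad\sigma_k(D^2\varphi+A)\ge M^k>f.$$
This contradicts the supersolution property for \eqref{eq:aug}.

Thus \eqref{eq:comp} holds for $\hat u$, with $w_B\equiv-2Mr^2$ and with $\vartheta(x,r)$ replaced by $Mr$. The proofs of Theorems \ref{thm:pt}, \ref{thm:cty} and \ref{thm:hold} use the definition of $\vartheta$ only through \eqref{eq:mono} and \eqref{eq:comp}. So their conclusions hold for $\hat u$ with every $\beta<\alpha$. Subtracting $M|x|^2$ translates each $K(y)$ by $-2My$ and preserves the asserted properties.
\end{proof}

\end{document}
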